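\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\grad}{\nabla}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

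\title[Geometric ergodicity of the singular GLE]{A short proof of geometric ergodicity for the generalized Langevin equation with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duong and Nguyen proved that the Markovian generalized Langevin equation with singular repulsive forces converges exponentially fast to its Gibbs measure, with or without viscous friction. We give a short, self-contained proof. A single multiplier, in which the memory variable enters through a sine, shows that the expected energy is halved over a fixed time, up to an additive constant. The Hamiltonian itself can therefore serve as the weight. With an exponential weight, the same multiplier removes the restriction to quadratic confinement in the frictionless case. We also give a short pathwise proof of the small mass limit.
\end{abstract}

\maketitle

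\section{Introduction}\label{sec:intro}

Fix $N\ge2$ and $d\ge1$. This paper concerns $N$ particles in $\R^d$ that obey
\begin{equation}\label{eqn:GLE}
\begin{aligned}
\d x_i&=v_i\,\d t,\qquad i=1,\dots,N,\\
m\,\d v_i&=\Big[-\gamma v_i-\grad U(x_i)-\sum_{j\ne i}\grad G(x_i-x_j)+\sum_{\ell=1}^{k_i}\lambda_{i,\ell}z_{i,\ell}\Big]\d t+\sqrt{2\gamma}\,\d W_i,\\
\d z_{i,\ell}&=\big[-\alpha_{i,\ell}z_{i,\ell}-\lambda_{i,\ell}v_i\big]\d t+\sqrt{2\alpha_{i,\ell}}\,\d B_{i,\ell},\qquad \ell=1,\dots,k_i.
\end{aligned}
\end{equation}
Here $m,\lambda_{i,\ell},\alpha_{i,\ell}>0$, $\gamma\ge0$ and $k_i\ge1$, and the $W_i$, $B_{i,\ell}$ are independent standard Brownian motions in $\R^d$. The potential $U$ confines the particles, and $G$ is a singular repulsion such as the Coulomb or Lennard-Jones potential. System \eqref{eqn:GLE} is the Markovian form of the generalized Langevin equation (GLE) with memory kernels $\sum_\ell\lambda_{i,\ell}^2e^{-\alpha_{i,\ell}t}$; see \cite{OP}.

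The main theorem of Duong and Nguyen \cite[Theorem 2.8]{DN} is that \eqref{eqn:GLE} is geometrically ergodic. Our purpose is to prove it more simply. We also treat their second result, the small mass limit, by an independent argument.

\subsection{Geometric ergodicity}
The rate at which \eqref{eqn:GLE} dissipates its energy $H$ does not involve the positions. When $\gamma=0$, it does not involve the velocities either. The known remedy is to add cross terms to $H$, and three are relevant here.
\begin{itemize}
\item The term $\la x,v\ra$ controls the confinement \cite{MSH}.
\item The term $-\la v,\grad\rho(x)\ra$, with $\rho(x)=\sum_{i<j}|x_i-x_j|$, controls the singularity. It is due to Lu and Mattingly \cite{LM}; see \cite{HeM} for an earlier construction.
\item The term $\la v,z\ra$ passes dissipation from the memory variables to the velocities \cite{OP}.
\end{itemize}
In \cite{DN}, one Lyapunov function is built for $\gamma>0$ and another for $\gamma=0$. The second is the hard one, because the third cross term creates an error of size $|z||\grad G|$. To absorb this error, the second cross term is multiplied by the square root of a reweighted energy. The resulting terms are then balanced with one small and one large parameter. The later work \cite{GLNW} builds on the same function, and we know of no other proof for singular $G$.

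We keep the three cross terms and make two changes. First, we replace $z$ in the third term by a bounded function of the form $r\sin(z/r)$, with $r$ a constant. The error is then $r|\grad G|$, and a \emph{constant} multiple of the second term absorbs it. The square root weight disappears, and one computation covers all $\gamma\ge0$ (Lemma \ref{lem:multiplier}). Second, we do not add the cross terms to $H$. We integrate them over a long time interval and choose $r$ in terms of the initial energy (Lemma \ref{lem:decay}). No small parameter has to be tuned.

Estimating the energy lost over a time window, rather than seeking a pointwise drift inequality, is an idea that goes back at least to Rey-Bellet and Thomas \cite{RT}, who treated smooth oscillator chains by a scaling argument. For the minorization, which \cite{DN} sketches using H\"ormander's theorem and the support theorem, we give a full proof by Girsanov's theorem. Related changes of measure for degenerate diffusions appear in \cite{GW}, and H\"ormander's theorem is also avoided in \cite{GLNW}.

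For $\gamma=0$, \cite{DN} requires $U$ to grow quadratically. Our multiplier also handles faster growth (Theorem \ref{thm:superquadratic}). For singular $G$ this appears to be new.

\subsection{Small mass limit}
In \cite{DN}, the limit $m\to0$ is obtained from moment bounds for truncated systems and from Lyapunov functions for the limiting system. We instead localize Nelson's pathwise argument \cite[Chapter 10]{Ne} around the limiting path; compare \cite{HHV}. The limiting system is a gradient diffusion, so a classical cutoff argument \cite{Gr} shows that its particles do not collide. There is one exception, weak logarithmic repulsion on the line. In that case collisions can occur, and we prove convergence only up to the first one (Remark \ref{rem:collision}).

\subsection{Organization of the paper}
Section \ref{sec:result} contains the hypotheses and statements. Geometric ergodicity is proved in Section \ref{sec:ergodicity} and the small mass limit in Section \ref{sec:small-mass}. Appendix \ref{sec:appendix} proves the elementary bounds on the potentials.

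\section{Assumptions and main results}\label{sec:result}

\subsection{Main assumptions}
The hypotheses are those of \cite{DN}, except that we need no bounds on second derivatives. The constants $a_1,\dots,a_6$ are positive.

\begin{assumption}\label{cond:U}
\textup{(i)} $U\in C^\infty(\R^d;[1,\infty))$ and, for some $\lambda\ge1$,
\[
U(u)\le a_1(1+|u|^{\lambda+1}),\qquad |\grad U(u)|\le a_1(1+|u|^\lambda).
\]

\textup{(ii)} $\la\grad U(u),u\ra\ge a_2|u|^{\lambda+1}-a_3$.

\textup{(iii)} Either $\gamma>0$ or $\lambda=1$.
\end{assumption}

\begin{assumption}\label{cond:G}
\textup{(i)} $G\in C^\infty(\R^d\setminus\{0\})$ is even, $G(u)\to\infty$ as $u\to0$ and, for some $\beta_1\ge1$,
\[
|G(u)|\le a_1(1+|u|+|u|^{-\beta_1}),\qquad |\grad G(u)|\le a_1(1+|u|^{-\beta_1}).
\]

\textup{(ii)} For some $\beta_2\in[0,\beta_1)$,
\[
\Big|\grad G(u)+a_4\frac{u}{|u|^{\beta_1+1}}\Big|\le a_5|u|^{-\beta_2}+a_6.
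\]
\end{assumption}

Let $n=Nd$ and $k=d\sum_ik_i$. Let $\D$ be a connected component of $\{x\in\R^n:x_i\ne x_j\text{ for }i\ne j\}$; for $d\ge2$ it is the whole set. The phase space is $\X=\D\times\R^n\times\R^k$, with points $X=(x,v,z)$.

\begin{remark}
Two conventions are implicit in \cite{DN} and explicit in the later paper \cite{DNT}. The first is that $G$ is even, so that the force in \eqref{eqn:GLE} is a gradient. The second is that the order of the particles is fixed when $d=1$. Particles on a line cannot cross, so each of the $N!$ orderings carries its own invariant measure, and uniqueness is false without this convention.
\end{remark}

Define the potential energy and the Hamiltonian by
\[
\Phi(x)=\sum_iU(x_i)+\sum_{i<j}G(x_i-x_j),\qquad H(X)=\Phi(x)+\tfrac m2|v|^2+\tfrac12|z|^2.
\]
By Lemma \ref{lem:potential}, $H$ has compact sublevel sets in $\X$ and grows at least quadratically. After adding a constant to $U$, we may assume $\Phi\ge2$. With $(\Lambda v)_{i,\ell}=\lambda_{i,\ell}v_i$ and $(Az)_{i,\ell}=\alpha_{i,\ell}z_{i,\ell}$, system \eqref{eqn:GLE} reads
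\begin{equation}\label{eqn:GLE:vector}
\begin{gathered}
\d x=v\,\d t,\qquad m\,\d v=(-\grad\Phi(x)-\gamma v+\Lambda^\top z)\,\d t+\sqrt{2\gamma}\,\d W,\\
\d z=-(Az+\Lambda v)\,\d t+\sqrt{2A}\,\d B.
\end{gathered}
\end{equation}
The Gibbs measure $\pi$ is the probability measure on $\X$ with density proportional to $e^{-H}$.

\begin{proposition}\label{prop:well-posed}
Under Assumptions \ref{cond:U}\textup{(i)--(ii)} and \ref{cond:G}, system \eqref{eqn:GLE} has a unique global strong solution in $\X$ for each initial state. The measure $\pi$ is invariant for its Markov semigroup $P_t$.
\end{proposition}

\subsection{Geometric ergodicity}
For $V:\X\to[1,\infty)$, let $\mathcal M_V$ be the set of probability measures that integrate $V$. On this set define
\[
\W_V(\mu,\mu')=\sup_{|\varphi|\le1+V}\Big|\int\varphi\,\d\mu-\int\varphi\,\d\mu'\Big|=\int(1+V)\,\d|\mu-\mu'|.
\]

\begin{theorem}\label{thm:ergodicity}
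Let $m>0$ and $\gamma\ge0$, and let Assumptions \ref{cond:U} and \ref{cond:G} hold. Then $\pi$ is the only invariant probability measure of \eqref{eqn:GLE}. Moreover, with $V=H$, there are $c,C>0$ such that
\begin{equation}\label{ineq:ergodicity}
\W_V(P_t^*\mu,\pi)\le Ce^{-ct}\,\W_V(\mu,\pi),\qquad t\ge0,\quad\mu\in\mathcal M_V.
\end{equation}
\end{theorem}

This is \cite[Theorem 2.8]{DN}, which asserts \eqref{ineq:ergodicity} for some $V\in C^2(\X;[1,\infty))$. The weights constructed there are comparable to $H$, so we obtain the same class of initial laws and an equivalent distance. The next result covers the case that Assumption \ref{cond:U}(iii) excludes.

\begin{theorem}\label{thm:superquadratic}
Let $m>0$ and $\gamma\ge0$, and let Assumptions \ref{cond:U}\textup{(i)--(ii)} and \ref{cond:G} hold with $\lambda>1$. Then the conclusions of Theorem \ref{thm:ergodicity} hold with $V=e^{\theta H}$, for each $\theta\in(0,1)$.
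\end{theorem}

\subsection{Small mass limit}
Let $\gamma>0$. On $\Q=\D\times\R^k$, put $\En(q,f)=\Phi(q)+\frac12|f-\Lambda q|^2$, and let $\Theta=\operatorname{diag}(\gamma^{-1}I,A)$. In this notation the limiting system of \cite{DN} for $Q=(q,f)$ is
\begin{equation}\label{eqn:limit}
\d Q=-\Theta\grad\En(Q)\,\d t+\sqrt{2\Theta}\,\d(W,B),\qquad Q(0)=\big(x(0),z(0)+\Lambda x(0)\big).
\end{equation}
Its coefficients are smooth, so it has a unique solution in $\Q$ up to a lifetime $\zeta$.

\begin{theorem}\label{thm:small-mass}
Let $\gamma>0$, and let Assumptions \ref{cond:U} and \ref{cond:G} hold. Let $(x_m,v_m,z_m)$ solve \eqref{eqn:GLE} from an initial state in $\X$ that does not depend on $m$.

\textup{(a)} Almost surely, for all $T<\zeta$ and $\sigma\in(0,\frac12)$, we have $\sup_{t\le T}|x_m(t)-q(t)|=O(m^\sigma)$ as $m\to0$.

\textup{(b)} If $\beta_1>1$ or $d+a_4\ge2$, then $\zeta=\infty$ almost surely. In particular, $\sup_{t\le T}|x_m(t)-q(t)|\to0$ in probability for every $T>0$.
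\end{theorem}

\begin{remark}\label{rem:collision}
Part (b) gives \cite[Theorem 2.10]{DN} except when $d=\beta_1=1$ and $\frac12<a_4<1$. We do not prove a global statement in that range, where \eqref{eqn:limit} need not have a global solution in $\Q$. Indeed, take $N=2$, $U(u)=1+u^2/2$, $G(u)=-a_4\log|u|$ and $k_i=\lambda_{i,1}=\alpha_{i,1}=1$. The gap $s=q_2-q_1>0$ solves
\[
\gamma\,\d s=(2a_4/s-2s+f_2-f_1)\,\d t+\sqrt{2\gamma}\,\d(W_2-W_1).
\]
Without the drift $-2s+f_2-f_1$, it is a multiple of a Bessel process of dimension $1+a_4$, which hits zero when $a_4<1$ \cite[Chapter XI]{RY}. That drift is bounded as long as $(s,f)$ is bounded. A localized Girsanov transformation therefore gives $\P(\zeta<\infty)>0$. The threshold $a_4=1$ is the familiar one for Dyson's Brownian motion \cite{CL}.
\end{remark}

\section{Geometric ergodicity}\label{sec:ergodicity}

The constants $c,C>0$ may change from line to line. In Sections \ref{sec:multiplier} and \ref{sec:decay}, they do not depend on the state or on the parameters $r$, $R$ and $T$.

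\subsection{Energy identities}
The generator of \eqref{eqn:GLE:vector} is
\[
\L=v\cdot\grad_x+\tfrac1m(-\grad\Phi-\gamma v+\Lambda^\top z)\cdot\grad_v-(Az+\Lambda v)\cdot\grad_z+\tfrac{\gamma}{m^2}\Delta_v+\operatorname{tr}(A\grad_z^2).
\]
It satisfies $\L(fg)=f\L g+g\L f+2\Gamma(f,g)$, where $\Gamma(f,g)=\frac\gamma{m^2}\la\grad_vf,\grad_vg\ra+\la A\grad_zf,\grad_zg\ra$. Define the dissipation $D=\gamma|v|^2+\la Az,z\ra$ and the constant $c_0=\gamma n/m+\operatorname{tr}A$. Then
\begin{equation}\label{eqn:LH}
\L H=c_0-D,\qquad\Gamma(H,H)=D,\qquad\L(H^2)=2H(c_0-D)+2D\le2c_0H-HD,
\end{equation}
where the last step uses $H\ge2$.

\begin{proof}[Proof of Proposition \ref{prop:well-posed}]
The coefficients are smooth on $\X$, so there is a unique solution up to each of the times $\tau_R=\inf\{t:H(X(t))\ge R\}$. By It\^o's formula,
\begin{equation}\label{ineq:energy}
\E H(X(t\wedge\tau_R))+\E\int_0^{t\wedge\tau_R}D\,\d s\le H(X_0)+c_0t.
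\end{equation}
Hence $\P(\tau_R\le t)\le(H(X_0)+c_0t)/R$, and the solution is global. Fatou's lemma also gives
\begin{equation}\label{ineq:PtH}
P_tH\le H+c_0t.
\end{equation}

The generator is the sum of a divergence-free vector field that annihilates $H$ and the operator
\[
f\mapsto e^H\big[\tfrac\gamma{m^2}\operatorname{div}_v(e^{-H}\grad_vf)+\operatorname{div}_z(e^{-H}A\grad_zf)\big].
\]
So $\int\L f\,\d\pi=0$ for all $f\in C_c^\infty(\X)$. Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK} says that a probability measure with this property is invariant if the martingale problem for $(\L,C_c^\infty(\X))$ is well posed. It is well posed here, by pathwise uniqueness and non-explosion.
\end{proof}

\subsection{The multiplier}\label{sec:multiplier}
Define $y\in\R^n$ by $y_i=z_{i,1}/\lambda_{i,1}$, so that $\L y_i=-v_i-\alpha_{i,1}y_i$. Recall that $\rho(x)=\sum_{i<j}|x_i-x_j|$. This function is convex, it is smooth on $\D$, and its gradient is bounded. For $r\ge1$ set
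\[
F_r=x+2r\sin(y/r)-Kr\grad\rho(x),\qquad\psi_r=m\la v,F_r\ra.
\]
The sine acts on each of the $n$ scalar coordinates, and $K$ is a constant fixed in the proof below. Assumption \ref{cond:U}(iii) is not used in the following lemma.

\begin{lemma}\label{lem:multiplier}
There is $K>0$ such that, for all $r\ge1$, we have $|\psi_r|\le C|v|(|x|+r)\le C(H+r^2)$ and
\begin{equation}\label{ineq:multiplier}
\L\psi_r\le-cH+C\big(D+r^{\lambda+1}+|v|^2\min\{1,D/r^2\}\big).
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\psi_r$ follows from $|F_r|\le C(|x|+r)$ and $|x|^2\le C\Phi$. Since $F_r$ does not depend on $v$,
\begin{equation}\label{eqn:Lpsi}
\L\psi_r=m\la v,\L F_r\ra-\la F_r,\grad\Phi\ra+\la F_r,\Lambda^\top z-\gamma v\ra.
\end{equation}

The first term yields the kinetic energy. For each scalar coordinate $y^p$,
\[
\L\big(r\sin(y^p/r)\big)=-v^p\cos(y^p/r)+O(1+|z|).
\]
Using $\grad^2\rho\ge0$, $1-\cos s\le\min\{2,s^2\}$ and $|y|^2\le C|z|^2\le CD$, we get
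\begin{align*}
m\la v,\L F_r\ra&\le m\sum_{p=1}^n(v^p)^2\big(1-2\cos(y^p/r)\big)+C|v|(1+|z|)\\
&\le-\tfrac m2|v|^2+C|v|^2\min\{1,D/r^2\}+C(1+D).
\end{align*}

The second term yields the potential energy. Let $S=\sum_{i<j}|x_i-x_j|^{-\beta_1}$. By Lemma \ref{lem:potential}(b)--(d), with $C$ independent of $K$,
\begin{align*}
\la F_r,\grad\Phi\ra&\ge\la x,\grad\Phi\ra-2\sqrt n\,r|\grad\Phi|-Kr\la\grad\rho,\grad\Phi\ra\\
&\ge c|x|^{\lambda+1}+(Ka_4-C)\,rS-C(1+K)\,r(1+|x|^\lambda).
\end{align*}
Fix $K$ so that $Ka_4-C\ge1$. Young's inequality and the upper bound on $\Phi$ in Lemma \ref{lem:potential}(b) now give $\la F_r,\grad\Phi\ra\ge c\Phi-Cr^{\lambda+1}$.

The third term is at most $C(\sqrt\Phi+r)\sqrt D\le\frac c2\Phi+C(D+r^2)$, with $c$ as in the previous line. Adding the three bounds and using $|z|^2\le CD$ gives \eqref{ineq:multiplier}.
\end{proof}

\subsection{Decay of the energy}\label{sec:decay}

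\begin{lemma}\label{lem:decay}
Under Assumptions \ref{cond:U} and \ref{cond:G}, there are $T,b>0$ such that $P_TH\le\frac12H+b$.
\end{lemma}

\begin{proof}
Let $T\ge1$, and put $h=H(X_0)+(1+c_0)T$ and $\tau=T\wedge\tau_R$. By \eqref{ineq:energy} and the last formula in \eqref{eqn:LH},
\[
\E H(X(\tau))+\E\int_0^\tau D\,\d t\le h,\qquad\E\int_0^\tau HD\,\d t\le h^2+2c_0Th\le3h^2.
\]
It\^o's formula for $\psi_r$ and Lemma \ref{lem:multiplier} therefore give, for every $r\ge1$,
\[
\E\int_0^\tau H\,\d t\le C\Big(h+Tr^{\lambda+1}+\E\int_0^\tau|v|^2\min\{1,D/r^2\}\,\d t\Big).
\]
If $\gamma>0$, take $r=1$. Since $|v|^2\le D/\gamma$, the right side is at most $Ch$. If $\gamma=0$, then $\lambda=1$ and the right side is at most $C(h+Tr^2+h^2/r^2)$; take $r^2=h/\sqrt T\ge1$. In both cases, letting $R\to\infty$,
\[
\int_0^TP_tH(X_0)\,\d t\le Ch\sqrt T.
\]
By \eqref{ineq:PtH}, $P_TH\le P_tH+c_0T$ for $t\le T$. Averaging over $t\in[0,T]$, we find
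\[
P_TH(X_0)\le\frac{C}{\sqrt T}\big(H(X_0)+(1+c_0)T\big)+c_0T.
\]
Now choose $T$ with $C/\sqrt T\le\frac12$.
\end{proof}

\subsection{Minorization}

\begin{lemma}\label{lem:minorization}
For every $T>0$ and every compact $\K\subset\X$, there is $\delta\in(0,1)$ such that
\[
P_T(X,O)-P_T(X',O)\le1-\delta\qquad\text{for all }X,X'\in\K\text{ and all Borel sets }O.
\]
\end{lemma}

\begin{proof}
If $\gamma>0$, let $Y^1=x$ and $Y^2=(v,z)$. If $\gamma=0$, replace the coordinates $(z_{i,1})_i$ by the acceleration $a=m^{-1}(\Lambda^\top z-\grad\Phi(x))$. This is a diffeomorphism of $\X$, and we let $Y^1=(x,v)$ and $Y^2=(a,(z_{i,\ell})_{\ell\ge2})$. In both cases $Y=(Y^1,Y^2)$ solves
\begin{equation}\label{eqn:Y}
\d Y^1=MY\,\d t,\qquad\d Y^2=g(Y)\,\d t+\Sigma\,\d w.
\end{equation}
Here $MY$ is $v$ or $(v,a)$, respectively, $g$ is smooth, $\Sigma$ is a constant invertible matrix, and $w$ is a standard Brownian motion. We work in these coordinates.

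Call a smooth path $\phi:[0,T]\to\X$ admissible if $\dot\phi^1=M\phi$. Such a path consists of a curve in $\D$, its first one or two derivatives, and arbitrary curves in the remaining coordinates. Fix $Y_*\in\X$. Since $\D$ is open and connected, every point of $\X$ is joined to $Y_*$ by an admissible path. Adding small interpolating polynomials to the curves gives admissible paths from all nearby points. By compactness, we can thus join each $Y_0\in\K$ to $Y_*$ by an admissible path $\phi$ in such a way that the derivatives $\dot\phi$ are uniformly bounded and, for some $\varepsilon>0$, the $\varepsilon$-neighborhoods of all the paths lie in one compact subset of $\X$.

Let $\xi$ solve $\d\xi^1=M\xi\,\d t$, $\d\xi^2=\Sigma\,\d w$, $\xi(0)=0$, and let $\tau$ be the first time that $|\xi|=\varepsilon$. The event $\{\tau>T\}$ has positive probability, because it occurs whenever $\sup_{t\le T}|w(t)|$ is small enough. So
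\[
\nu(O)=\P\big(\tau>T,\ Y_*+\xi(T)\in O\big)
\]
is a nonzero measure, and it does not depend on $Y_0$.

Up to time $\tau$, the process $\phi+\xi$ solves \eqref{eqn:Y} from $Y_0$, with $w$ replaced by
\[
\tilde w=w-\int_0^\cdot\vartheta\,\d t,\qquad\vartheta=\Sigma^{-1}\big(g(\phi+\xi)-\dot\phi^2\big)\mathbf 1_{\{t\le\tau\}}.
\]
The process $\vartheta$ is bounded, uniformly in $Y_0\in\K$. By Girsanov's theorem, $\tilde w$ is a Brownian motion on $[0,T]$ under $Z\,\d\P$, where $Z=\exp(\int_0^T\vartheta\cdot\d w-\frac12\int_0^T|\vartheta|^2\d t)$. Moreover, $\E Z^{-1}\le C$. Uniqueness for \eqref{eqn:Y} and the Cauchy--Schwarz inequality give
\[
P_T(Y_0,O)\ge\E\big[Z;\ \tau>T,\ Y_*+\xi(T)\in O\big]\ge\frac{\nu(O)^2}{\E Z^{-1}}\ge c\,\nu(O)^2.
\]
Hence, for $Y_0,Y_0'\in\K$,
\[
P_T(Y_0,O)-P_T(Y_0',O)\le1-c\,\nu(O^c)^2-c\,\nu(O)^2\le1-\tfrac c2\,\P(\tau>T)^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:ergodicity}}\label{sec:harris}
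What remains is Harris' theorem, and we include the argument of Hairer and Mattingly \cite{HaM}. It uses only the following properties of $V=H$: its sublevel sets are compact, $\pi\in\mathcal M_V$, and
\begin{equation}\label{ineq:drift}
P_TV\le\tfrac12V+b,\qquad P_tV\le CV\quad(t\le T).
\end{equation}
These two bounds come from Lemma \ref{lem:decay} and \eqref{ineq:PtH}.

Take $\delta$ from Lemma \ref{lem:minorization} with $\K=\{V\le8b\}$. Set $\eta=\delta/(2b)$ and $\|\mu\|=\int(1+\eta V)\,\d|\mu|$. For $X,X'\in\X$ and $s=V(X)+V(X')$,
\[
\|P_T(X,\cdot)-P_T(X',\cdot)\|\le2-2\delta\mathbf 1_{\{s\le8b\}}+\eta\big(\tfrac s2+2b\big)\le
\begin{cases}2-\delta+\frac12\eta s,&s\le8b,\\[2pt] 2+\frac34\eta s,&s>8b.\end{cases}
\]
In both cases this is at most $\kappa(2+\eta s)$, for a constant $\kappa<1$.

Given $\mu\in\mathcal M_V$, write $\mu-\pi$ as a multiple of $\mu_+-\mu_-$, where $\mu_\pm$ are mutually singular probability measures. Integrating the last bound against $\mu_+\otimes\mu_-$ gives $\|P_T^*\mu-\pi\|\le\kappa\|\mu-\pi\|$. We iterate this and use the second bound in \eqref{ineq:drift} for intermediate times. Since $\|\mu-\pi\|$ is comparable to $\W_V(\mu,\pi)$, we obtain \eqref{ineq:ergodicity}.

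In particular, $P_t(X,O)\to\pi(O)$ for every $X$ and every Borel set $O$. By dominated convergence, any invariant probability measure equals $\pi$.\qed

\subsection{Proof of Theorem \ref{thm:superquadratic}}
By Section \ref{sec:harris}, it suffices to prove \eqref{ineq:drift} for $V=e^{\theta H}$. Let $g(s)=e^{\theta s}/s$, so that $|g'|+|g''|\le Cg$ on $[2,\infty)$. Below, the notation $o(\cdot)$ refers to $H\to\infty$ with $r$ fixed.

Since $|x|\le CH^{1/(\lambda+1)}$ and $\lambda>1$, we have $\psi_r=o(H)$. Also $\Gamma(\psi_r,\psi_r)\le C(H+r^2)$, so $|\Gamma(H,\psi_r)|\le C\sqrt{D(H+r^2)}=o(H)(1+D)$. By \eqref{eqn:LH} and Lemma \ref{lem:multiplier},
\begin{align*}
\L\big(g(H)\psi_r\big)&=g(H)\L\psi_r+\psi_r\big[g'(H)(c_0-D)+g''(H)D\big]+2g'(H)\Gamma(H,\psi_r)\\
&\le V\big[-c_1+C_1D/r^2+o(1)(1+D)\big],
\end{align*}
where $c_1,C_1>0$ do not depend on $r$. On the other hand, $\L V=V[\theta c_0-\theta(1-\theta)D]$.

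Put $p=(c_0+2)/c_1$, and fix $r$ so large that $pC_1/r^2<\theta(1-\theta)$. Then $\tilde V=V+p\,g(H)\psi_r$ satisfies $\L\tilde V\le-V$ outside a compact set, and $\tilde V/V\to1$ as $H\to\infty$. After adding a constant, $\tilde V$ is comparable to $V$ and satisfies $\L\tilde V\le-c\tilde V+C$. It\^o's formula gives $P_tV\le Ce^{-ct}V+C$, which implies \eqref{ineq:drift} for large $T$.\qed

\section{Small mass limit}\label{sec:small-mass}

\subsection{Proof of Theorem \ref{thm:small-mass}(a)}
The noise is additive, so all the equations can be solved path by path. As in \cite{DN}, let $Q_m=(x_m,z_m+\Lambda x_m)$. Then \eqref{eqn:GLE:vector} and \eqref{eqn:limit} give
\begin{align}
Q_m(t)-Q(t)&=-\int_0^t\Theta\big[\grad\En(Q_m)-\grad\En(Q)\big]\d s-\gamma^{-1}\big(mv_m(t)-mv(0),\,0\big),\label{eqn:difference}\\
mv_m(t)&=me^{-\gamma t/m}v(0)-\int_0^te^{-\gamma(t-s)/m}\grad_q\En(Q_m)\,\d s+\sqrt{2\gamma}\,I_m(t),\label{eqn:momentum}
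\end{align}
where
\[
I_m(t)=e^{-\gamma t/m}W(t)+\frac\gamma m\int_0^te^{-\gamma(t-s)/m}\big(W(t)-W(s)\big)\,\d s.
\]
Fix a sample path for which $W$ is locally H\"older continuous of every order $\sigma<\frac12$, and fix $T<\zeta$. The constants below depend on these choices and on $\sigma$, but not on $m\le1$. The H\"older bound gives $\sup_{t\le T}|I_m(t)|\le Cm^\sigma$.

Choose $\varepsilon>0$ so that the closed $\varepsilon$-neighborhood of $Q([0,T])$ lies in $\Q$. On this compact set, $\grad\En$ is bounded and Lipschitz. Until $|Q_m-Q|$ first reaches $\varepsilon$, formula \eqref{eqn:momentum} gives $|mv_m|\le Cm^\sigma$. Then \eqref{eqn:difference} and Gronwall's inequality give $|Q_m-Q|\le Cm^\sigma$. For small $m$ this is less than $\varepsilon$, so the bound holds on all of $[0,T]$.\qed

\subsection{Proof of Theorem \ref{thm:small-mass}(b)}
The generator of \eqref{eqn:limit} is $\mathcal A\varphi=e^\En\operatorname{div}(e^{-\En}\Theta\grad\varphi)$. Let $\varphi=\E e^{-\zeta}$, viewed as a function of the starting point. Let $\zeta_j$ be the exit times from an exhaustion of $\Q$ by smooth, relatively compact open sets. The functions $\E e^{-\zeta_j}$ solve $\mathcal A\varphi_j=\varphi_j$ on these sets and decrease to $\varphi$. By elliptic regularity, $\varphi$ is smooth and $\mathcal A\varphi=\varphi$.

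For $\chi\in C_c^\infty(\Q)$, integration by parts, Young's inequality and $0\le\varphi\le1$ give
\[
\int\chi^2\varphi^2e^{-\En}=-\int\la\Theta\grad\varphi,\grad(\chi^2\varphi)\ra e^{-\En}\le\int\la\Theta\grad\chi,\grad\chi\ra e^{-\En}.
\]
Take $\chi=\chi_0(\En/R)$, where $\chi_0$ is smooth, equal to $1$ on $[0,1]$ and equal to $0$ on $[2,\infty)$. Integrating out $f$, and using Lemma \ref{lem:potential}(a)--(b) for each pair of particles, we bound the right side by
\[
\frac C{R^2}\int_{\{\Phi\le2R\}}(1+|\grad\Phi|^2)e^{-\Phi}\,\d q\le\frac C{R^2}\Big(1+\int_{\{|u|\le1,\ G(u)\le2R+C\}}|u|^{-2\beta_1}e^{-G(u)}\,\d u\Big).
\]

To estimate the last integral, integrate Assumption \ref{cond:G}(ii) along rays. If $\beta_1>1$, this gives $G(u)\ge c|u|^{1-\beta_1}-C$ for $|u|\le1$, so the integral is bounded in $R$. If $\beta_1=1$, it gives $G(u)\ge-a_4\log|u|-C$ for $|u|\le1$. The integral is then at most
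\[
C\int_{ce^{-2R/a_4}}^1s^{a_4+d-3}\,\d s,
\]
which is $O(R)$ because $a_4+d\ge2$. Letting $R\to\infty$ shows that $\varphi\equiv0$, that is, $\zeta=\infty$ almost surely.\qed

\appendix

\section{Auxiliary estimates on the potentials}\label{sec:appendix}

Recall that $S=\sum_{i<j}|x_i-x_j|^{-\beta_1}$ and $\rho=\sum_{i<j}|x_i-x_j|$. The geometric inequality behind part (d) below comes from \cite{BCF,LM}.

\begin{lemma}\label{lem:potential}
Under Assumptions \ref{cond:U}\textup{(i)--(ii)} and \ref{cond:G}, the following hold on $\D$.

\textup{(a)} $\Phi\ge c|x|^{\lambda+1}+\max\{G(x_i-x_j),0\}-C$ for all $i<j$. In particular, the sublevel sets of $\Phi$ are compact in $\D$.

\textup{(b)} $\Phi\le C(1+|x|^{\lambda+1}+S)$ and $|\grad\Phi|\le C(1+|x|^\lambda+S)$.

\textup{(c)} $\la x,\grad\Phi\ra\ge c|x|^{\lambda+1}-C(1+S)$.

\textup{(d)} $-\la\grad\rho,\grad\Phi\ra\ge a_4S-C(1+|x|^\lambda)$.
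\end{lemma}

\begin{proof}
Integrating Assumption \ref{cond:U}(ii) along rays gives $U(u)\ge c|u|^{\lambda+1}-C$. Assumption \ref{cond:G}(i) gives $G(u)\ge\max\{G(u),0\}-C(1+|u|)$. Together these prove (a). Part (b) is immediate from the upper bounds in the assumptions. For (c), combine Assumption \ref{cond:U}(ii) with
\[
|\la u,\grad G(u)\ra|\le a_1(|u|+|u|^{1-\beta_1})\le a_1(1+|u|+|u|^{-\beta_1}).
\]

For (d), let $e_{ij}=(x_i-x_j)/|x_i-x_j|$ and $b_i=\grad_{x_i}\rho=\sum_{l\ne i}e_{il}$. Then
\[
\la\grad\rho,\grad\Phi\ra=\sum_i\la b_i,\grad U(x_i)\ra+\sum_{i<j}\la b_i-b_j,\grad G(x_i-x_j)\ra.
\]
The first sum is at most $C(1+|x|^\lambda)$. The map $u\mapsto u/|u|$ is monotone, being the gradient of a convex function. Hence
\[
\la b_i-b_j,e_{ij}\ra=2+\sum_{l\ne i,j}\la e_{il}-e_{jl},e_{ij}\ra\ge2.
\]
By Assumption \ref{cond:G}(ii) and $\beta_2<\beta_1$, each term of the second sum is therefore at most
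\[
-2a_4|x_i-x_j|^{-\beta_1}+C(1+|x_i-x_j|^{-\beta_2})\le-a_4|x_i-x_j|^{-\beta_1}+C.\qedhere
\]
\end{proof}

\end{document}
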